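\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A fixed-point proof of the failure of finitary Ornstein theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gabor's theorem that a finitary factor of an
i.i.d.\ process need not be finitarily isomorphic to an i.i.d.\ process. The
example is obtained by writing one fixed sequence into every run of zeros of an
i.i.d.\ process. A one-line recursion makes this sequence generic for the process
that it defines, and its prefixes are then too likely for that process to have
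an i.i.d.\ finitary factor of large entropy. The same device replaces the Baire
category argument in Gabor's disproof of the finitary Sinai theorem and of the
finitary weak Pinsker property.
\end{abstract}

\section{Introduction}

By a system we mean an invertible measure preserving transformation of a
standard probability space. A process $(A^{\Z},\mu)$ is the system given by the
left shift and a shift-invariant probability measure $\mu$, where the alphabet
$A$ is finite or countable. It is i.i.d.\ if $\mu$ is a product measure
$p^{\times\Z}$, and its entropy is then $H(p)=-\sum_a p(a)\log p(a)$.

A factor map $\phi:(A^{\Z},\mu)\to(B^{\Z},\nu)$ is a measurable map that commutes
with the shift and carries $\mu$ to $\nu$. It is called finitary if almost every
$x$ has a central word $x_{-k}\cdots x_k$ on whose cylinder the coordinate
$\phi(\cdot)_0$ is a.e.\ constant. Two processes are finitarily isomorphic if
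there is an invertible factor map between them that is finitary in both
directions.

Ornstein proved that entropy classifies i.i.d.\ processes up to isomorphism
\cite{Orn1}, and that their factors are again isomorphic to i.i.d.\ processes
\cite{Orn2}. Keane and Smorodinsky \cite{KS} made the first of these theorems
finitary. A finitary form of the second was proposed by Rudolph \cite{Rud} and
conjectured by Smorodinsky \cite{Smo}, who established it for finitely dependent
processes; see \cite{MS,Spi} for more recent positive results. The conjecture
was disproved by Gabor \cite{Gab}:

\begin{thm}\label{thm:main}
Some finitary factor of an i.i.d.\ process is finitarily isomorphic to no
i.i.d.\ process.
\end{thm}

Our purpose is to give a simpler proof. We obtain the following quantitative
statement. Its case $h=\epsilon=\log 2$ is \cite[Theorem 1.2]{Gab}, and any case
with $h\geq\epsilon$ implies Theorem \ref{thm:main}.

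\begin{thm}\label{thm:gap}
For all $h,\epsilon\in(0,\infty)$, some finite-alphabet i.i.d.\ process has a
finite-alphabet finitary factor $(B^{\Z},\nu)$ of entropy greater than $h$, such
that every i.i.d.\ finitary factor of $(B^{\Z},\nu)$ has entropy at most
$\epsilon$.
\end{thm}

The general plan is Gabor's: an i.i.d.\ finitary factor forces certain words to
be unlikely, and one makes them likely by planting them in the long gaps between
markers. The difficulty is that the words to be planted depend on the measure
under construction. Gabor overcomes this by enumerating all finite words and
planting a long periodic repetition of each. He then needs an estimate for
repetitions of a typical word that is uniform in the number of repetitions, and
he stores the overwritten symbols in an enlarged alphabet to control the entropy.

The new step here is to solve the circular problem directly, as a fixed-point
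equation. We plant a single sequence $z$, defined as the result of planting $z$
in a typical sample of the source. The enumeration, the periodic words and the
storage all disappear, and the obstruction reduces to one inequality at one
point (Lemma \ref{lem:generic}). That lemma is a variant of
\cite[Lemma 2.1]{Gab}, and it rests on the standard truncation of the coding
radius, as used for instance in \cite{Ste}. Filling the holes of a sequence with
the sequence itself is reminiscent of Toeplitz constructions \cite{JK}.

The fixed point also gives a direct proof of the other theorem of \cite{Gab},
which rules out a finitary version of Sinai's factor theorem.

\begin{thm}\label{thm:sinai}
Every ergodic system of positive entropy is isomorphic to a process that has no
nontrivial i.i.d.\ finitary factor. If the entropy is finite, the alphabet can
be taken finite.
\end{thm}

Such a process is not finitarily isomorphic to a product with a nontrivial
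i.i.d.\ component, so Austin's weak Pinsker theorem \cite{Aus} has no finitary
version either. The proof in \cite{Gab} is a Baire category argument in a space
of joinings, based on the residual form of Krieger's theorem (see \cite{BKS}).
Ours uses the ordinary generator theorems and a code with an explicit inverse.

\begin{notation*}
Logarithms are to base $2$, and $\N=\{1,2,\dots\}$. We write
$x_i^j=x_i\cdots x_j$, and $\mu[u]=\mu\{x:x_1^{\ell}=u\}$ for a word $u$ of
length $\ell$. The words $0^j$ and $\#^j$ consist of $j$ equal symbols. A
\emph{run} is a maximal interval of zeros.

A sequence $z\in A^{\N}$ is \emph{generic} for $\mu$ if every word $u$ occurs in
$z$ with lower frequency at least $\mu[u]$. This is the usual notion, since the
probabilities of the words of a given length sum to $1$. An ergodic measure has
generic sequences by the ergodic theorem, and changing one symbol does not affect
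genericity.
\end{notation*}

\section{Proof of Theorem \ref{thm:gap}}

The obstruction is that an i.i.d.\ finitary factor bounds the probabilities of
the prefixes of \emph{every} generic sequence.

\begin{lem}\label{lem:generic}
If $(B^{\Z},\nu)$ has an i.i.d.\ finitary factor $p^{\times\Z}$, and $z$ is
generic for $\nu$, then
\[
H(p)\leq\liminf_{n\to\infty}-\frac1n\log\nu[z_1^n].
\]
\end{lem}

\begin{proof}
Let $\psi$ be the factor map and fix $k$. Call $u\in B^{2k+1}$ \emph{decisive}
if $\nu[u]>0$ and $\psi(y)_0$ is a.e.\ equal to a constant $c$ on
$\{y:y_{-k}^k=u\}$. Put $f_k(u)=-\log p(c)$ in this case, and $f_k(u)=0$
otherwise. On the event $y_1^n=z_1^n$, each decisive window $z_{i-k}^{i+k}$ of
$z_1^n$ prescribes the value of $\psi(y)_i$. The coordinates of $\psi(y)$ are
independent, so
\[
-\log\nu[z_1^n]\geq\sum_{i=k+1}^{n-k}f_k\bigl(z_{i-k}^{i+k}\bigr).
\]
Since $z$ is generic and $f_k\geq0$, it follows that
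\[
\liminf_{n\to\infty}-\frac1n\log\nu[z_1^n]\geq\sum_u\nu[u]f_k(u)
=\int f_k\bigl(y_{-k}^k\bigr)\,d\nu(y).
\]
As $\psi$ is finitary, the integrand increases a.e.\ to $-\log p(\psi(y)_0)$
when $k\to\infty$. The integral therefore tends to $H(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Put $q=2^{-\epsilon}$, and take an integer $N$ with $(1-q)\log N>h$. Let $\mu$
be the i.i.d.\ measure on $\{0,1,\dots,N\}^{\Z}$ in which $0$ has probability $q$
and the symbols of $B=\{1,\dots,N\}$ are equally likely. For $z\in B^{\N}$, let
$\phi_z$ be the following rule:
\begin{center}
\emph{keep the nonzero symbols, and replace the $j$-th zero of each run by $z_j$.}
\end{center}
Fix a $\mu$-generic sequence $\xi$ with $\xi_1\neq0$, and define $z$ by the
equation
\begin{equation}\label{eq:fixed}
z=\phi_z(\xi).
\end{equation}
This is an ordinary recursion: $z_n=\xi_n$ if $\xi_n\neq0$, and $z_n=z_j$ if
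$\xi_n$ is the $j$-th zero of its run, in which case $j<n$. Now apply $\phi_z$
to two-sided sequences and set $\nu=(\phi_z)_*\mu$. The map is finitary, since
an output symbol is found by reading back to the last nonzero input symbol.

\emph{The entropy of $\nu$ exceeds $h$.} Condition on the positions of the zeros
in $x_1^n$. The remaining symbols, whose expected number is $(1-q)n$, are
independent and uniform on $B$, and they appear unchanged in $\phi_z(x)_1^n$.
Conditioning does not increase entropy, so $h(\nu)\geq(1-q)\log N>h$.

\emph{The sequence $z$ is generic for $\nu$.} This is the familiar fact that an
a.e.\ continuous code preserves genericity. In detail, let $u$ be a word of
length $\ell$. If a word $v$ of length $\ell+2k$ neither begins nor ends with
$0^k$, then $v$ alone determines what the rule does to its middle $\ell$ symbols.
Let $V_k$ be the set of such $v$ for which the result is $u$. By
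\eqref{eq:fixed}, each occurrence in $\xi$ of a word of $V_k$ gives an
occurrence of $u$ in $z$, $k$ places later. So the lower frequency of $u$ in $z$
is at least
\begin{equation}\label{eq:freq}
\sum_{v\in V_k}\mu[v]\geq\nu[u]-2\mu[0^k],
\end{equation}
and $\mu[0^k]\to0$ as $k\to\infty$.

\emph{The prefixes of $z$ are likely.} If $x_0\neq0$ and $x_1^n=0^n$, then
$\phi_z(x)_1^n=z_1^n$. Hence
\[
\nu[z_1^n]\geq(1-q)q^n .
\]
By Lemma \ref{lem:generic}, every i.i.d.\ finitary factor of $\nu$ has entropy
at most $-\log q=\epsilon$.
\end{proof}

For $h=\epsilon=\log2$ one can take $q=\frac12$ and $N=5$, and the example can
be made explicit. Use uniform decimal digits as the source, with the even digits
in the role of $0$, and let $\xi=123456789101112\ldots$ be Champernowne's normal
sequence \cite{Cha}. Then $z=1131517191\ldots$, and the process is obtained by
overwriting each maximal string of even digits with the prefix of $z$ of the
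same length.

\section{Proof of Theorem \ref{thm:sinai}}

We first represent the system by a process with many long runs, and then write
into these runs in a reversible way. For a process $(A^{\Z},\mu)$ with $0\in A$,
let
\[
\rho_L=\mu\{x:x_0\neq0,\ x_1^L=0^L,\ x_{L+1}\neq0\}.
\]

We use two classical facts about an ergodic system $(X,\lambda,T)$ with
$\lambda$ nonatomic. First, it has a countable generating partition (Rokhlin
\cite{Rok}), and a finite one if its entropy is finite (Krieger \cite{Kri}).
Second, the first return map $T_F$ to a set $F$ of positive measure is ergodic
and has entropy $h(T)/\lambda(F)$ (Abramov \cite{Abr}).

\begin{prop}\label{prop:runs}
Every ergodic system of positive entropy is isomorphic to a process
$(A^{\Z},\mu)$ in which all runs are a.s.\ finite and $\rho_L>L^{-6}$ for
infinitely many $L$. If the entropy is finite, $A$ can be taken finite.
\end{prop}

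\begin{proof}
Let $(X,\lambda,T)$ be the system. It is nonatomic, so we may choose sets $E_n$
with $\lambda(E_n)=1/(2n^3)$. The set
$Z=\bigcup_{n\geq1}\bigcup_{i=1}^nT^iE_n$ has measure at most
$\sum_n1/(2n^2)<1$. Let $F=X\setminus Z$, and take a generating partition for
$T_F$, finite if $h(T)<\infty$. Label its cells by distinct nonzero symbols, and
label $Z$ by $0$.

Almost every orbit visits $F$ infinitely often in both directions. The sequence
of labels along the orbit of $\omega$ shows the first $t\geq0$ with
$T^t\omega\in F$, and its nonzero symbols spell the $T_F$-name of $T^t\omega$.
It thus determines $\omega$ a.s., and the labels define an isomorphic process
$\mu$ with finite runs. The origin lies in a run of length $L$ with probability
$L\rho_L$, so
\[
\frac1{2n^3}=\lambda(E_n)\leq\mu[0^n]\leq\sum_{L\geq n}L\rho_L .
\]
If $\rho_L\leq L^{-6}$ held for all large $L$, the right side would be
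$O(n^{-4})$, which is impossible.
\end{proof}

Take $\mu$ as in the proposition, and let $B=A\cup\{\#\}$, where $\#$ is a new
symbol. For $z\in B^{\N}$, let $\Phi_z$ be the rule that keeps the nonzero
symbols and rewrites each run as follows:
\[
0^L\longmapsto\#^m\,z_1^m\,0^{L-2m},\qquad m=\lfloor L/4\rfloor .
\]

\begin{prop}\label{prop:inverse}
For every $z\in B^{\N}$, the map $\Phi_z$ is an isomorphism from $\mu$ to
$(\Phi_z)_*\mu$.
\end{prop}

\begin{proof}
Let $y=\Phi_z(x)$, and let $W$ be the union of all intervals $[i,i+2j)$ with
$j\geq1$ and $y_i^{i+j-1}=\#^j$. We claim that $x$ is obtained from $y$ by
writing $0$ on $W$. This gives a measurable inverse that commutes with the shift.

In a run $[a,a+L)$ of $x$, only the interval $[a,a+2m)$ is altered, and it lies
in $W$ because it begins with $\#^m$. So $x=y$ off $W$. Conversely, $\#$ occurs
only in altered intervals, and each of them is followed by a $0$. Any string
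$y_i^{i+j-1}=\#^j$ therefore lies within a single interval $[a,a+2m)$. Then
$j\leq2m$ and $i+2j\leq a+4m\leq a+L$, so $[i,i+2j)$ is contained in the run.
Thus $x=0$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sinai}]
Fix a $\mu$-generic sequence $\xi$. Its runs are finite, because nonzero symbols
occur in it with positive frequency. Define $z$ by $z=\Phi_z(\xi)$. This is again
a recursion, since the $n$-th symbol of $\Phi_z(\xi)$ is either determined by
$\xi$ alone or is a copy of some $z_j$ with $j<n$. By Proposition
\ref{prop:inverse}, the process $\nu=(\Phi_z)_*\mu$ is isomorphic to the given
system.

The argument leading to \eqref{eq:freq} used only that the rule acts on each run
separately and that $\mu[0^k]\to0$. It therefore shows that $z$ is generic for
$\nu$. Each run of length $L$ produces a copy of $z_1^{\lfloor L/4\rfloor}$, so
\[
\nu\bigl[z_1^{\lfloor L/4\rfloor}\bigr]\geq\rho_L>L^{-6}
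\]
for infinitely many $L$. By Lemma \ref{lem:generic}, every i.i.d.\ finitary
factor of $\nu$ has entropy zero, and so is trivial.
\end{proof}

We note that $\Phi_z$ is finitary, and that it can also be applied to the
i.i.d.\ source of Section 2. There $\rho_L=(1-q)^2q^L$, so the same proof bounds
the entropy of the i.i.d.\ finitary factors of the image by $-4\log q$. Hence the
finitary factor map in Theorems \ref{thm:main} and \ref{thm:gap} may even be taken
to be a measure-theoretic isomorphism.

\section*{Open Problems}

\begin{enumerate}
\item The following question from \cite{Gab} is not settled by our argument. Must
a nontrivial finitary factor of an i.i.d.\ process have some nontrivial i.i.d.\
finitary factor?
\item Let $\nu$ be a finite-alphabet finitary factor of an i.i.d.\ process, and
suppose that $\liminf_n-\frac1n\log\nu[z_1^n]\geq h(\nu)$ for every generic $z$.
Is $\nu$ finitarily isomorphic to an i.i.d.\ process?
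\end{enumerate}

\end{document}
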